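\documentclass[a4paper,fleqn]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\newcommand{\re}{\mathop{\rm Re}\nolimits}
\newcommand{\im}{\mathop{\rm Im}\nolimits}

\title{Scheme-invariant N$^3$LO evolution of the complete\\
structure function $F_2$ from three input scales}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We derive a factorization-scheme invariant evolution for the structure
function $F_2$ of a single target which requires neither a flavor
decomposition nor a measured slope. The complete $F_2$ obeys a closed
third-order equation. Its kernels, and those of the singlet pair
$(F_2,\partial F_2/\partial t)$, are given to all orders and explicitly to
N$^3$LO. The solution expresses $F_2$ at any scale through $F_2$ at three
input scales. If $\alpha_s$ changes by less than a factor $3.8$ between these,
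the evolution has no spurious singularity for $\re N\geq 3/2$ at any order.
Given the usual large-$x$ behavior of the massless splitting and coefficient
functions, it is also stable against square integrable errors of the input.
\end{abstract}

\section{INTRODUCTION}
\noindent
The Electron-Ion Collider will measure deep-inelastic structure functions over
a wide range of $Q^2$ at high luminosity \cite{EIC}, which calls for
determinations of $\alpha_s(M_Z^2)$ at N$^3$LO. All massless ingredients are
now available: the 4-loop $\beta$--function \cite{beta}, the 3-loop Wilson
coefficients \cite{VVM,BMSS} and, since this year, the 4-loop splitting
functions \cite{4ns,4ps,4s}. Scheme-invariant evolution
\cite{BK,FP,Cat,BRvN} is attractive for this purpose because its input is
measured, leaving $\alpha_s$ as the only parameter.

In the non-singlet sector this evolution is known to N$^3$LO \cite{vNV,BS}.
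For the singlet part of $F_2$ and its slope, Bl\"umlein and Guffanti gave the
kernels to NNLO \cite{BG}; see \cite{HS} for a numerical study at NLO.
Fourth-order singlet kernels have served as a theoretical tool, with $F_2$
paired with the structure function of a scalar probe \cite{SMVV,DV}. A closed
system of six measurable structure functions, including charged current ones,
is known at NLO \cite{LMPT}. Ref.~\cite{BS} points out two obstacles to a
singlet analysis. The singlet part cannot in general be isolated from
photon-exchange data, and its slope has to be measured at the input scale.

In this letter we remove both requirements, at all orders. We first obtain a
closed equation for the sum of the singlet and non-singlet parts. On the way
we extend the kernels of \cite{BG} to N$^3$LO and correct one of them at NNLO.
We then replace the derivatives at one scale by the values of $F_2$ at three
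scales, and prove that the resulting evolution is well posed. All results are
analytic; no numerical study is attempted.

\section{QCD EVOLUTION EQUATIONS}
\noindent
We consider photon exchange at twist two with $N_f=3,4$ or $5$ massless
flavors, and set the renormalization and factorization scales to $Q^2$. With
$\langle e^2\rangle$ the mean squared quark charge,
\begin{equation}\label{F}
F(N,Q^2)\equiv\frac{1}{\langle e^2\rangle}\int_0^1 dx\,x^{N-2}F_2(x,Q^2)
=F_{\rm NS}+F_{\rm S}\,,\qquad
F_{\rm NS}=C_{ns}T\,,\quad F_{\rm S}=C_q\Sigma+C_gG\,.
\end{equation}
Here $\Sigma$ and $G$ are the moments of the quark singlet and the gluon, and
$T=\sum_i(e_i^2/\langle e^2\rangle-1)(q_i+\bar q_i)$. One non-singlet
combination suffices at every order: the coefficient of $q_i+\bar q_i$ depends
on $i$ only through $e_i$, which takes two values. We write
$C_q=C_{ns}+C_{ps}$ and $C=\sum_n a^nC^{(n)}$ with $a=\alpha_s/(4\pi)$, so
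that $C_{ns}=1+O(a)$, $C_g=O(a)$ and $C_{ps}=O(a^2)$.

The coupling obeys $da/d\ln Q^2=-\sum_n\beta_na^{n+2}$, with
$\beta_0=11-2N_f/3$, and the parton densities evolve in $\ln Q^2$ with the
kernels $\sum_na^{n+1}P^{(n)}$. For a reference scale $Q_1^2$ with coupling
$a_1$ we define
\begin{equation}
s=-\frac{1}{\beta_0}\ln\frac{a}{a_1}\,,\qquad
\partial=\frac{d}{ds}\,,\qquad \partial a^n=-n\beta_0a^n\,.
\end{equation}
The kernels for the evolution in $s$ are $R=\sum_na^nR^{(n)}$, where
\begin{equation}
R^{(n)}=P^{(n)}-\sum_{m=1}^n\frac{\beta_m}{\beta_0}R^{(n-m)}\,,
\qquad R_{qq}=R_{ns}+R_{ps}\,,\qquad R_{ps}^{(0)}=0\,.
\end{equation}
At LO, with $z=N^2+N+2$, $C_F=4/3$ and $C_A=3$,
\begin{align}
p&\equiv P_{qq}^{(0)}=C_F\Big[3+\frac{2}{N(N+1)}-4S_1(N)\Big]\,,\nonumber\\
r&\equiv P_{gg}^{(0)}=\beta_0+4C_A\Big[\frac{1}{N(N-1)}
 +\frac{1}{(N+1)(N+2)}-S_1(N)\Big]\,,\label{LO}\\
P_{qg}^{(0)}&=\frac{2N_f\,z}{N(N+1)(N+2)}\,,\qquad
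P_{gq}^{(0)}=\frac{2C_F\,z}{(N-1)N(N+1)}\,.\nonumber
\end{align}
We abbreviate $D=p-r$ and $\kappa=P_{qg}^{(0)}P_{gq}^{(0)}$.

It is convenient to use the vector
$y=(T+\Sigma,\;P_{qg}^{(0)}G,\;\kappa\Sigma)^{\sf T}$. The evolution equations
and Eq.~(\ref{F}) become $\partial y={\bf M}y$ and $F={\bf c}\,y$, with
\begin{equation}\label{Mc}
{\bf M}=\begin{pmatrix}
R_{ns}&R_{qg}/P_{qg}^{(0)}&R_{ps}/\kappa\\[1mm]
0&R_{gg}&R_{gq}/P_{gq}^{(0)}\\[1mm]
0&P_{gq}^{(0)}R_{qg}&R_{qq}\end{pmatrix},\qquad
{\bf c}=\Big(C_{ns},\;\frac{C_g}{P_{qg}^{(0)}},\;\frac{C_{ps}}{\kappa}\Big)\,.
\end{equation}
A change of the factorization scheme acts as $y\to{\bf Z}(a)y$, with
${\bf Z}=1+O(a)$, and leaves $F_{\rm NS}$ and $F_{\rm S}$ unchanged.

\section{PHYSICAL ANOMALOUS DIMENSIONS}
\noindent
There is exactly one equation of the form
\begin{equation}\label{third}
\partial^3F=K_2\,\partial^2F-K_1\,\partial F+K_0\,F\,,\qquad
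K_m=\sum_{n\geq0}a^nK_m^{(n)}(N)\,,
\end{equation}
which holds for arbitrary parton densities, and no linear equation of lower
order has this property. Each $K_m^{(n)}$ is scheme invariant, and
$\kappa^nK_m^{(n)}$ is a polynomial in the $P^{(l)}$ and $C^{(l)}$ with
$l\leq n$.

To show this, write $\partial^mF={\bf c}_my$, where ${\bf c}_0={\bf c}$ and
${\bf c}_{m+1}=\partial{\bf c}_m+{\bf c}_m{\bf M}$. Let ${\bf W}$ be the
matrix with rows ${\bf c}_0,{\bf c}_1,{\bf c}_2$. At $a=0$,
\begin{equation}\label{W0}
{\bf M}^{(0)}=\begin{pmatrix}p&1&0\\0&r&1\\0&\kappa&p\end{pmatrix},\qquad
{\bf W}^{(0)}=\begin{pmatrix}1&0&0\\p&1&0\\p^2&p+r&1\end{pmatrix},\qquad
\det{\bf W}^{(0)}=1\,.
\end{equation}
Thus ${\bf W}$ is invertible as a power series in $a$. This excludes an
equation of lower order and fixes $(K_0,-K_1,K_2)={\bf c}_3{\bf W}^{-1}$. A
change of scheme sends ${\bf c}_m$ to ${\bf c}_m{\bf Z}^{-1}$, and ${\bf Z}$
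cancels in this product. By (\ref{W0}) its $n$th coefficient is a polynomial
in the entries of ${\bf M}^{(l)}$ and ${\bf c}^{(l)}$, $l\leq n$. Each term
has at most $n$ factors with $l\geq1$, and the denominator of each such factor
divides $\kappa$. This proves the last assertion.

The kernels take a compact form if the singlet part is treated first. Define
\begin{align}
\eta&=C_g/C_q\,,&
w&=R_{qg}+\partial\eta-\eta(R_{qq}-R_{gg})-\eta^2R_{gq}\,,\nonumber\\
\theta&=\eta R_{gq}\,,&
A&=R_{qq}+\theta+\partial\ln C_q\,,\label{AB}\\
\chi&=wR_{gq}\,,&
B&=R_{gg}-\theta+\partial\ln C_q+\partial\ln w\,.\nonumber
\end{align}
The singlet evolution equations imply
\begin{equation}
\partial(\Sigma+\eta G)=(R_{qq}+\theta)(\Sigma+\eta G)+wG\,,\qquad
\partial G=R_{gq}(\Sigma+\eta G)+(R_{gg}-\theta)G\,.
\end{equation}
As $F_{\rm S}=C_q(\Sigma+\eta G)$, these read $(\partial-A)F_{\rm S}=C_qwG$
and $(\partial-B)(C_qwG)=\chi F_{\rm S}$. Eliminating $G$ gives
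\begin{equation}\label{uv}
(\partial^2-u\,\partial+v)F_{\rm S}=0\,,\qquad
u=A+B\,,\qquad v=AB-\partial A-\chi\,.
\end{equation}
The series $u$ and $v$ are unique, and hence scheme invariant, by the argument
above applied to $(\Sigma,G)$. The determinant at $a=0$ is now $P_{qg}^{(0)}$.

The non-singlet part obeys $\partial F_{\rm NS}=kF_{\rm NS}$ with
$k=R_{ns}+\partial\ln C_{ns}$. Put $\epsilon=A-k$. The operator in (\ref{uv})
equals $(\partial-B)(\partial-A)-\chi$, so that on the complete structure
function it gives
\begin{equation}\label{rho}
(\partial^2-u\,\partial+v)F=-\rho\,F_{\rm NS}\,,\qquad
\rho=\chi+\partial\epsilon+(k-B)\epsilon=\kappa+O(a)\,.
\end{equation}
The scale dependence of $F_2$ therefore performs the flavor decomposition by
itself. The right-hand side is annihilated by $\partial-h$, with
$h=k+\partial\ln\rho$. Multiplying out, we obtain to all orders
\begin{equation}\label{K}
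K_2=u+h\,,\qquad K_1=v+hu-\partial u\,,\qquad K_0=hv-\partial v\,.
\end{equation}

We now expand these expressions. A subscript $n$ on an auxiliary series
denotes its coefficient of $a^n$, and $D_n=R_{qq}^{(n)}-R_{gg}^{(n)}$. For a
series $f=f_0(1+\hat f_1a+\hat f_2a^2+\dots)$ the coefficients of
$\partial\ln f$ are $L_0[f]=0$ and
\begin{equation}
L_1[f]=-\beta_0\hat f_1\,,\quad
L_2[f]=-\beta_0(2\hat f_2-\hat f_1^2)\,,\quad
L_3[f]=-\beta_0(3\hat f_3-3\hat f_1\hat f_2+\hat f_1^3)\,.
\end{equation}
At every order
\begin{align}
\theta_n&=\sum_{m=1}^n\eta_mR_{gq}^{(n-m)}\,,&
\chi_n&=\sum_{m=0}^nw_mR_{gq}^{(n-m)}\,,\nonumber\\
A_n&=R_{qq}^{(n)}+\theta_n+L_n[C_q]\,,&
u_n&=R_{qq}^{(n)}+R_{gg}^{(n)}+2L_n[C_q]+L_n[w]\,,\nonumber\\
k_n&=R_{ns}^{(n)}+L_n[C_{ns}]\,,&
B_n&=u_n-A_n\,,\qquad \epsilon_n=A_n-k_n\,,\\
h_n&=k_n+L_n[\rho]\,,&
K_1^{(n)}&=v_n+n\beta_0u_n+\sum_{m=0}^nh_mu_{n-m}\,,\nonumber\\
K_2^{(n)}&=u_n+h_n\,,&
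K_0^{(n)}&=n\beta_0v_n+\sum_{m=0}^nh_mv_{n-m}\,.\nonumber
\end{align}
The remaining coefficients are as follows.

\smallskip\noindent{\bf LO~:}
\begin{equation}
\eta_0=0\,,\qquad w_0=P_{qg}^{(0)}\,,\qquad v_0=pr-\kappa\,,\qquad
\rho_0=\kappa\,.
\end{equation}
{\bf NLO~:}
\begin{align}
\eta_1&=C_g^{(1)}\,,\nonumber\\
w_1&=R_{qg}^{(1)}-\eta_1(D+\beta_0)\,,\\
v_1&=pB_1+(r+\beta_0)A_1-\chi_1\,,\nonumber\\
\rho_1&=\chi_1+\epsilon_1(D-\beta_0)\,.\nonumber
\end{align}
{\bf NNLO~:}
\begin{align}
\eta_2&=C_g^{(2)}-C_q^{(1)}\eta_1\,,\nonumber\\
w_2&=R_{qg}^{(2)}-\eta_2(D+2\beta_0)-\eta_1D_1-\eta_1^2R_{gq}^{(0)}\,,
\label{NNLO}\\
v_2&=pB_2+A_1B_1+(r+2\beta_0)A_2-\chi_2\,,\nonumber\\
\rho_2&=\chi_2+\epsilon_2(D-2\beta_0)+\epsilon_1(k_1-B_1)\,.\nonumber
\end{align}
{\bf N$^3$LO~:}
\begin{align}
\eta_3&=C_g^{(3)}-C_q^{(1)}\eta_2-C_q^{(2)}\eta_1\,,\nonumber\\
w_3&=R_{qg}^{(3)}-\eta_3(D+3\beta_0)-\eta_2D_1-\eta_1D_2
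 -\eta_1^2R_{gq}^{(1)}-2\eta_1\eta_2R_{gq}^{(0)}\,,\label{N3LO}\\
v_3&=pB_3+A_1B_2+A_2B_1+(r+3\beta_0)A_3-\chi_3\,,\nonumber\\
\rho_3&=\chi_3+\epsilon_3(D-3\beta_0)+\epsilon_2(k_1-B_1)
 +\epsilon_1(k_2-B_2)\,.\nonumber
\end{align}

Ref.~\cite{BG} uses $t=2s$ and $\gamma^{(n)}=-2P^{(n)}$. Its singlet kernels
are $K_{dd}^{N(n)}=-2u_n$ and $K_{d2}^{N(n)}=v_n$, so that $u_3$ and $v_3$
supply their N$^3$LO terms. We reproduce the LO and NLO kernels given there,
and also $K_{dd}^{N(2)}$. The expression for $K_{d2}^{N(2)}$ in the arXiv
version of \cite{BG} fails the following test. Set $\beta_1$, $\gamma^{(1)}$
and all corrections to the Wilson coefficients to zero, and take
$\gamma^{(2)}=(\beta_2/\beta_0)\gamma^{(0)}$. Then $R^{(1)}=R^{(2)}=0$ and the
NNLO kernel must vanish, whereas the printed one equals
$-(\beta_2/\beta_0)(\gamma_{qg}^{(0)}\gamma_{gq}^{(0)}
+\beta_0\gamma_{qq}^{(0)})$. This remainder is due to a sign in the $\beta_2$
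term and to the absence of
$\beta_0\gamma_{qq}^{(0)}\gamma_{qg}^{(2)}/\gamma_{qg}^{(0)}$. The test does
not probe the other terms, and the whole expression should be replaced by
$v_2$ of Eq.~(\ref{NNLO}).

The polynomial property of $\kappa^nK_m^{(n)}$ also determines the form of the
kernels in $x$--space. From (\ref{LO}),
\begin{equation}
\frac1\kappa=\frac{1}{4N_fC_F}\Big[z-8+\frac{20}{z}-\frac{16}{z^2}\Big]\,,
\end{equation}
and since $z=(N+\frac12)^2+\frac74$,
\begin{equation}
\frac{1}{z^{m+1}}=\int_0^1dx\,x^{N-1}\,\frac{\sqrt x}{m!}
\Big(-\frac{d}{d\nu^2}\Big)^m\frac{\sin[\nu\ln(1/x)]}{\nu}\,
\bigg|_{\nu^2=7/4}\,.
\end{equation}
Positive powers of $z$ act as differential operators, $N\to-x\,d/dx$. At any
order the kernels therefore follow from convolutions of splitting and
coefficient functions by differentiation and one further convolution with an
elementary function. The LO inversion of $P_{qg}^{(0)}$ underlying this step
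is known, cf.~\cite{BK,BDM}.

\section{EVOLUTION FROM THREE INPUT SCALES}
\noindent
As an initial value problem, Eq.~(\ref{third}) would need a measured slope and
curvature. We prescribe instead $F$ at three scales $Q_1^2<Q_2^2<Q_3^2$, i.e.
at $0=s_1<s_2<s_3$, and construct kernels $E_j$ such that
\begin{equation}\label{main}
F(N,s)=\sum_{j=1}^3E_j(N,s)\,F(N,s_j)\,,\qquad
E_j=\sum_{n\geq0}a_1^nE_j^{(n)}\,.
\end{equation}
The expansion is taken at fixed $s$ and $s_j$, as for the usual truncated
solution, and N$^3$LO means $n\leq3$. At LO and for real $N>1$ such a relation
follows directly from the classical representation of a moment as a sum of
three powers of $\alpha_s$ \cite{GW}. A statement about $F_2(x,Q^2)$ requires
control of the kernels at complex $N$, which is the subject of the next
section.

Write $F(s)=\Phi(s)\,y(0)$. The row $\Phi=\sum_na_1^n\Phi^{(n)}$ is given by
\begin{align}
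\Phi^{(n)}(s)&=\sum_{m=0}^ne^{-m\beta_0s}\,{\bf c}^{(m)}{\bf U}^{(n-m)}(s)\,,
\qquad {\bf U}^{(0)}(s)=e^{s{\bf M}^{(0)}}\,,\label{Phi}\\
{\bf U}^{(n)}(s)&=\sum_{m=1}^n\int_0^sd\sigma\,e^{-m\beta_0\sigma}\,
{\bf U}^{(0)}(s-\sigma)\,{\bf M}^{(m)}\,{\bf U}^{(n-m)}(\sigma)\,.\nonumber
\end{align}
If ${\bf V}$ is the matrix with rows $\Phi(s_j)$, Eq.~(\ref{main}) holds for
all $y(0)$ if and only if $(E_1,E_2,E_3){\bf V}=\Phi(s)$. In terms of the rows
$X^{(n)}(s)=\Phi^{(n)}(s)[{\bf V}^{(0)}]^{-1}$ the solution is
\begin{equation}\label{rec}
E_j^{(n)}(s)=X_j^{(n)}(s)
-\sum_{m=1}^n\sum_{i=1}^3E_i^{(n-m)}(s)\,X_j^{(m)}(s_i)\,.
\end{equation}
The $E_j$ do not change if $\Phi$ is multiplied from the right by an
invertible, $s$--independent power series in $a_1$. A change of scheme
multiplies it by ${\bf Z}^{-1}(a_1)$. Hence every $E_j^{(n)}$ is scheme
invariant.

The same freedom allows one to avoid the integrals in (\ref{Phi}). The
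eigenvalues of ${\bf M}^{(0)}$ are
\begin{equation}
\lambda_0=p\,,\qquad
\lambda_\pm=\tfrac12\big(p+r\pm\sqrt{D^2+4\kappa}\big)\,.
\end{equation}
For generic $N$ the non-singlet equation and Eq.~(\ref{uv}) have the solutions
$e^{\lambda_is}\sum_n\varphi_{i,n}a^n$, with $\varphi_{i,0}=1$ and
\begin{equation}\label{frob}
\varphi_{0,n}=-\sum_{m=1}^n\frac{k_m\,\varphi_{0,n-m}}{n\beta_0}\,,\qquad
\varphi_{\pm,n}=\sum_{m=1}^n
\frac{u_m[\lambda_\pm-(n-m)\beta_0]-v_m}
{n\beta_0\,(n\beta_0-\lambda_\pm+\lambda_\mp)}\,\varphi_{\pm,n-m}\,.
\end{equation}
They form a basis of the solutions of (\ref{third}) and may replace the
components of $\Phi$. One can therefore evaluate (\ref{rec}) with
\begin{equation}\label{alg}
X_j^{(n)}(s)\;\to\sum_{i=0,\pm}\varphi_{i,n}\,e^{(\lambda_i-n\beta_0)s}\,
(\widetilde{\bf V}^{-1})_{ij}\,,\qquad \widetilde V_{ji}=e^{\lambda_is_j}\,.
\end{equation}
Together with the coefficients of Section~3, Eqs.~(\ref{rec}), (\ref{frob})
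and (\ref{alg}) give the N$^3$LO evolution in algebraic form. The square root
and the resonance denominators of (\ref{frob}) are absent from (\ref{Phi}), so
their singularities cancel in $E_j^{(n)}$.

\section{STABILITY OF THE EVOLUTION}
\noindent
Measured input does not follow the evolution equations exactly. A zero of
$\det{\bf V}^{(0)}$ at $N=N_*$ could turn its errors into a term
$x^{1-N_*}$ in $F_2$, and a growth of $E_j$ with $|N|$ would amplify
fluctuations between neighboring values of $x$. We exclude both in the half
plane ${\cal H}=\{\re N\geq3/2\}$. This is the domain relevant for square
integrable $F_2$, which includes a rise like $x^{-\lambda}$ with
$\lambda<1/2$.

We write $f\lesssim g$ if $|f|\leq{\rm const}\cdot\ln^l(2+|N|)\,|g|$ in
${\cal H}$ for some $l$. Two properties of the perturbative coefficients will
be used, up to the order $n$ considered:
\begin{itemize}
\item[(a)] they are analytic for $\re N>1$;
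\item[(b)] $P_{ns},P_{gg},C_{ns}\lesssim1$, \quad
$P_{qg},P_{gq},C_g\lesssim N^{-1}$, \quad $P_{ps},C_{ps}\lesssim N^{-2}$.
\end{itemize}
Their status is discussed at the end of this section. We assume that
\begin{equation}\label{cond}
s_3<\frac{\pi}{18}\,,\qquad\mbox{i.e.}\qquad
\frac{\alpha_s(Q_1^2)}{\alpha_s(Q_3^2)}<e^{\pi\beta_0/18}
\simeq4.81,\;4.28,\;3.81\quad\mbox{for}\quad N_f=3,4,5\,.
\end{equation}
There is no upper limit on the final scale. We prove the following statements.
\begin{itemize}
\item[(i)] $\det{\bf V}^{(0)}$ has no zero in ${\cal H}$. Given (a), every
$E_j^{(n)}$ is analytic there.
\item[(ii)] For $N\in{\cal H}$ and $s\geq s_3$, with
$\lambda_{\max}=\max_i\re\lambda_i$,
\begin{equation}\label{LObound}
|E_j^{(0)}(N,s)|\leq\frac{|\ell_j(s)|}{\cos(9s_3)}\,
e^{(s-s_j)\lambda_{\max}}\,,\qquad
\ell_j(s)=\prod_{i\neq j}\frac{s-s_i}{s_j-s_i}\,.
\end{equation}
\item[(iii)] Given (a) and (b), $E_j^{(n)}(N,s)\lesssim|N|^{-4C_F(s-s_j)}$ for
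every $s\geq0$.
\item[(iv)] Given (a) and (b), for $Q^2>Q_3^2$ the evolution (\ref{main}),
truncated at order $n$, maps input errors $\delta F_2$ to an error obeying
\begin{equation}\label{L2}
\|\delta F_2(Q^2)\|\leq{\rm const}\sum_{j=1}^3\|\delta F_2(Q_j^2)\|\,,\qquad
\|f\|^2=\int_0^1dx\,|f(x)|^2\,.
\end{equation}
The constant depends on $n$, $N_f$ and the couplings at the four scales, but
not on the input.
\end{itemize}

\noindent{\bf Eigenvalues.}
We first show that $Y=\max_{i,l}|\im(\lambda_i-\lambda_l)|<18$ in ${\cal H}$,
using Bendixson's argument \cite{Ben}. The numbers $\lambda_\pm-p$ are the
eigenvalues of the complex symmetric matrix
$\left(\begin{smallmatrix}-D&\sqrt\kappa\\ \sqrt\kappa&0
\end{smallmatrix}\right)$. Taking its expectation value in a normalized
eigenvector shows that $\im(\lambda_\pm-p)$ lies between the eigenvalues of
its imaginary part. These are
$\frac12[-\im D\pm\sqrt{(\im D)^2+4(\im\sqrt\kappa)^2}]$, and they also
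enclose $\im(\lambda_0-p)=0$. Hence
\begin{equation}\label{Y}
Y^2\leq(\im D)^2+4|\kappa|\,.
\end{equation}
Both factors of $\kappa$ are Mellin transforms of positive functions, so that
$|\kappa(N)|\leq\kappa(3/2)=33856N_f/4725<7.17N_f$.

The function $\im D$ is bounded and harmonic in ${\cal H}$, and odd in
$\im N$. It is therefore enough to estimate it at $N=3/2+i\tau$, $\tau\geq0$.
With $g_l=\tau/[(l+3/2)^2+\tau^2]$, Eq.~(\ref{LO}) gives
\begin{equation}
\im D=\frac{20}{3}\sum_{l\geq1}g_l+12(g_{-1}-g_0)+12(g_1-g_2)
-\frac83(g_0-g_1)\,.
\end{equation}
The first three terms are non-negative and the last lies in $[-8/9,0]$. The
third equals $72g_1/(\tau^2+49/4)$, which is below $1.2$ since $g_1\leq1/5$.
Put $\xi=2\tau/3$. Comparison with an integral gives
$\sum_{l\geq1}g_l\leq\arctan\xi$, so the first two terms add up to at most
\begin{equation}
J=\frac{20}{3}\arctan\xi+\frac{32}{3}\,\frac{g_{-1}}{1+\xi^2}\,,\qquad
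g_{-1}\leq\min\Big(1,\frac{2}{3\xi}\Big)\,.
\end{equation}
For $\xi\leq1$ we use $\arctan\xi\leq\xi$ and find
\begin{equation}
12-J\geq\frac{4(1-\xi)(1-4\xi+5\xi^2)}{3(1+\xi^2)}\geq0\,.
\end{equation}
For $\xi\geq1$ we use $\arctan\xi\leq\pi/2-\pi/(4\xi)$ and find
$J\leq10\pi/3-5\pi/(3\xi)+32/(9\xi)<12$. Thus $|\im D|\leq13.2$, and
(\ref{Y}) yields $Y^2<318<18^2$ for $N_f\leq5$.

\smallskip\noindent{\bf Proof of (i) and (ii).}
By (\ref{W0}) the components of $\Phi^{(0)}$ are solutions of the LO equation
(\ref{third}) with unit Wronskian at $s=0$. The Wronskian of the exponentials
$e^{\lambda_is}$ at $s=0$ is the Vandermonde determinant $\Delta(\lambda)$.
Therefore
\begin{equation}\label{HCIZ}
\det{\bf V}^{(0)}=\frac{\det(e^{\lambda_is_j})}{\Delta(\lambda)}
=\frac12\,\Delta(s_1,s_2,s_3)\,I\,,\qquad
I=\int_{U(3)}d\Omega\,\exp\Big(\sum_{i,j}\lambda_is_j|\Omega_{ij}|^2\Big)\,.
\end{equation}
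The second equality is the Harish-Chandra--Itzykson--Zuber formula
\cite{HCIZ}, with $d\Omega$ the normalized Haar measure. It extends to complex
and to coinciding $\lambda_i$ by analyticity. For real $\lambda_i$ it is a
known route to the positivity of such determinants \cite{GR}.

The matrix $|\Omega_{ij}|^2$ is doubly stochastic, hence a convex combination
of permutation matrices. The phase of the integrand thus lies between the
values obtained by pairing the $\im\lambda_i$ with the $s_j$ in equal and in
opposite order. These two values differ by $Y(s_3-s_1)<18s_3<\pi$. Removing
their mean as an overall phase and taking the real part, we obtain
\begin{equation}\label{lower}
|I|\geq\cos(9s_3)\int_{U(3)}d\Omega\,
\exp\Big(\sum_{i,j}\re\lambda_i\,s_j|\Omega_{ij}|^2\Big)>0\,.
\end{equation}
The only other denominators in (\ref{Phi}) and (\ref{rec}) are those of
(\ref{Mc}), whose zeros have $\re N=-1/2$. This proves (i).

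By Cramer's rule $E_j^{(0)}=\ell_j(s)I_j/I$, where $I_j$ is $I$ with $s_j$
replaced by $s$. The replacement multiplies the integrand by
$\exp[(s-s_j)\sum_i\lambda_i|\Omega_{ij}|^2]$, whose modulus is at most
$e^{(s-s_j)\lambda_{\max}}$. Together with (\ref{lower}) this gives (ii).

\smallskip\noindent{\bf Proof of (iii).}
In view of (i) only large $|N|$ has to be considered. Uniformly in ${\cal H}$
one has $p=-4C_F\ln N+O(1)$, $D=\frac{20}{3}\ln N+O(1)$ and
$\kappa=O(N^{-2})$. We label the roots $\delta_\pm=\lambda_\pm-p$ of
$\delta(\delta+D)=\kappa$ such that $\delta_+\to0$ and
$\re\delta_-\to-\infty$. In particular $\lambda_{\max}=\re p+o(1)$.

By (b) all entries of ${\bf M}^{(m)}$ and ${\bf c}^{(m)}$ are $\lesssim1$;
this is the purpose of the basis (\ref{Mc}). Newton's interpolation formula
expresses $e^{\sigma{\bf M}^{(0)}}$ through products of at most two factors
${\bf M}^{(0)}-\lambda_i$. The coefficients are the divided differences of
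$e^{\sigma\lambda}$, and for $\sigma\geq0$ the one of order $l$ is at most
$\sigma^le^{\sigma\lambda_{\max}}/l!$ in modulus. Hence
${\bf U}^{(0)}(\sigma)\lesssim e^{p\sigma}$ on bounded intervals of
$\sigma\geq0$, and induction in (\ref{Phi}) gives
\begin{equation}\label{Phibound}
\Phi^{(n)}(\sigma)\lesssim e^{p\sigma}\,.
\end{equation}

The function $E_j^{(0)}$ solves the LO equation, so that
\begin{equation}
E_j^{(0)}(\sigma)=e^{p(\sigma-s_j)}\Big[\omega_1
+\omega_2\,\frac{e^{\delta_+\sigma}-1}{\delta_+}
+\omega_3\,e^{\delta_-\sigma}\Big]\,.
\end{equation}
The bracket equals $1$ at $\sigma=s_j$ and $0$ at the other two input scales.
The matrix of this linear system for the $\omega_l$ tends to the one with rows
$(1,0,1)$, $(1,s_2,0)$, $(1,s_3,0)$, whose determinant is $s_3-s_2\neq0$. The
$\omega_l$ therefore stay bounded, and
$\partial^mE_j^{(0)}(0)\lesssim e^{-ps_j}$ for $m=0,1,2$. Applying
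$[{\bf W}^{(0)}]^{-1}$ to these three numbers gives the $j$th column of
$[{\bf V}^{(0)}]^{-1}$, which thus obeys the same bound. With
(\ref{Phibound}) we find $X_j^{(n)}(\sigma)\lesssim e^{p(\sigma-s_j)}$. Since
$e^{p(s-s_i)}e^{p(s_i-s_j)}=e^{p(s-s_j)}$, induction in (\ref{rec}) yields
$E_j^{(n)}(s)\lesssim e^{p(s-s_j)}$, which is (iii).

\smallskip\noindent{\bf Proof of (iv).}
For $s>s_3$ the power in (iii) dominates the logarithms, so the $E_j^{(n)}$
are bounded and analytic in ${\cal H}$. By the Paley--Wiener theorem the
transform (\ref{F}) maps $L^2(0,1)$ onto the Hardy space $H^2$ of this half
plane, isometrically up to a constant. Multiplication by a bounded analytic
function is a bounded operator on $H^2$. This proves (\ref{L2}), the constant
being the largest supremum of the three truncated kernels on $\re N=3/2$.

\smallskip
Eq.~(\ref{LObound}) shows what it costs to dispense with other observables.
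Apart from the ordinary evolution factor, errors are amplified at most as in a
quadratic extrapolation, times $1/\cos(9s_3)$. The latter is $1.30$ for
$N_f=3$ and $\alpha_s(Q_1^2)=2\alpha_s(Q_3^2)$. The input scales should
therefore be well separated. The factors $N$ and $N^2$ needed to recover $G$
and $\Sigma$ from $y$ do not affect the $E_j$.

The half plane in (i) cannot be widened to $\re N>1$. Near $N=1$ one singlet
eigenvalue obeys $\lambda-p=12/(N-1)-11-2N_f/27+O(N-1)$. For $s_3=2s_2$ the
determinant (\ref{HCIZ}) vanishes whenever $s_2(\lambda-p)$ is a non-zero
multiple of $2\pi i$, and these points approach $N=1$ with $\re N>1$.

It remains to discuss (a) and (b). Property (a) holds for all coefficients
through N$^3$LO, which grow at most like $x^{-1}\ln^lx$ at small $x$
\cite{MVV,VVM,4ns,4ps,4s}. Property (b) states that, up to powers of
$\ln(1-x)$, the off-diagonal and the pure singlet functions are suppressed by
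one and two powers of $1-x$ relative to the diagonal ones. It holds through
NNLO \cite{MVV,VVM}. At N$^3$LO it is taken from \cite{VVM,BMSS,4ns,4s}, with
two qualifications. First, for $P_{ps}^{(3)}$ we rely on the form
$(1-x)\ln^l(1-x)$ given in \cite{SMVV,FHMV}, which we have not rederived from
the exact result \cite{4ps}. Second, $C_{ps}^{(3)}$ contains diagrams in which
the two photons couple to different quark lines, with the charge factor
$\langle e\rangle^2/\langle e^2\rangle-3\langle e\rangle$ \cite{VVM}. For this
part only the bound $\lesssim1$ is available. It vanishes for $N_f=3$. For
$N_f=4,5$ it enters $E_j^{(3)}$ linearly, so that its contribution obeys (iii)
with an extra factor $|N|^2$. For this one term the norms on the right of
(\ref{L2}) have to include two derivatives $x\,d/dx$ of the input, continued
by zero beyond $x=1$. Statements (i) and (ii) are not affected. Beyond
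N$^3$LO, (a) and (b) are assumptions.

\section{HEAVY FLAVORS AND OTHER OBSERVABLES}
\noindent
Charm and bottom production must be included in any precise analysis of $F_2$.
With a fixed number of light flavors they change only the row ${\bf c}$, which
acquires a dependence on the ratios $Q^2/m^2$ starting at $O(a)$. We keep
these ratios fixed in the expansion and evaluate ${\bf c}^{(m)}$ in
(\ref{Phi}) at the respective scale. The matrix ${\bf V}^{(0)}$ is unchanged.
Hence Eq.~(\ref{rec}), its scheme invariance and statement (i) remain valid
with the full mass dependence. No derivative of a massive Wilson coefficient
is required, and the two-loop results \cite{LRSN} can be inserted in their
Mellin space form \cite{AB}. This expansion does not resum $\ln(Q^2/m^2)$. We
also do not claim (iii) and (iv) here, since production thresholds can violate
(b).

Other observables of the same target which are linear in $T$, $\Sigma$ and $G$
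follow from the same input. One replaces $\Phi(s)$ in the first term of
(\ref{rec}) by the row of the new observable and keeps ${\bf V}$. This applies
to $F_L$, to $F_2^{c\bar c}$, and to $F_2$ beyond a flavor threshold above
$Q_3^2$, because the matching conditions \cite{VFNS} express the new $T$,
$\Sigma$ and $G$ linearly through the old ones. The resulting kernels are
again scheme invariant and, given (a), analytic in ${\cal H}$.

\section{CONCLUSIONS}
\noindent
At twist two, the structure function $F_2$ of one target at three scales
determines $F_2$ at other scales through scheme-invariant kernels whose only
parameter in the massless theory is $\alpha_s$. We have given these kernels to
all orders and in algebraic form through N$^3$LO, together with the N$^3$LO
physical anomalous dimensions of the singlet part and of the complete
structure function. Under the condition (\ref{cond}) the evolution is free of
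spurious singularities for $\re N\geq3/2$. With the qualifications stated in
Section~5, it is stable in the mean square without any smoothness assumption
on the input. The accuracy in $\alpha_s$ which a fit of (\ref{main}) can reach
depends on the experimental errors and their correlations, and remains to be
studied.

\end{document}
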